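\documentclass[a4paper]{amsproc}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Gml}{\mathbb{G}_{m,\mathrm{log}}}
\newcommand{\mc}{\mathcal}
\newcommand{\fs}{\mathrm{fs}}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}

\title[Degenerating abelian schemes via log N\'eron models]{Degenerating abelian schemes with arbitrary reduction via log N\'eron models}
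\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For any abelian scheme over the open stratum of an excellent log regular scheme, with no assumption on its reduction, we construct a canonical smooth log group extending it. It exists after a log blow-up and an extraction of roots, away from a closed set which contains no stratum, and none of these three operations can be omitted. Over a complete discrete valuation ring only the root is needed, and in the semi-stable case we recover the log abelian varieties of Zhao and of Kajiwara, Kato and Nakayama.
\end{abstract}

\maketitle

\section*{Introduction}
Log geometry provides degenerations of abelian varieties which are canonical, smooth, and still groups. Zhao \cite{Z1} constructed such a degeneration, a log abelian variety in the sense of \cite{KKN2}, for every split totally degenerate abelian variety over a complete discrete valuation field. Kajiwara, Kato and Nakayama \cite{KKN4,KKN6} did so for every semi-stable one. Tamely ramified strict $1$-motives were treated in \cite{Z2} by means of the Kummer \'etale topology. Over a log regular base of any dimension, Holmes, Molcho, Orecchia and Poiret \cite{HMOP} showed that the log Jacobian of a log curve has a N\'eron mapping property for log smooth test objects. All of these results concern tame monodromy. Roots of the boundary do not kill wild inertia, so in general there is no log abelian variety to be found.

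The mapping property of \cite{HMOP} makes sense for any reduction, and we take it as the definition of a \emph{log N\'eron model}. Let $S$ be a noetherian excellent log regular scheme, and let $A$ be any abelian scheme over the locus $U$ where the log structure is trivial. Our main result, Theorem \ref{main}, is the following. \emph{There are a sequence of log blow-ups $S'\to S$, an integer $e$, and an open set $\Omega\subset S'$ containing $U$ and the generic point of every stratum, such that $A$ has a unique log N\'eron model over the $e$-th root stack of $\Omega$. This model is an extension of an \'etale sheaf by a smooth separated group with connected fibres.} There is no condition on the dimension, the characteristic, the residue fields or the ramification.

For a complete discrete valuation ring we have $\Omega=S'=S$. In this case we determine exactly which $e$ work, and we show that for semi-stable $A$ the model is the log abelian variety of \cite{Z1,KKN4}. In higher dimension one would like to have $\Omega=S'$, but this fails already for surfaces (Example \ref{example}). The construction also shows that Edixhoven's jumps \cite{Ed} vary piecewise linearly with a monomial valuation, with bounded denominators. For earlier work on jumps at a single valuation, see \cite{HN,EHN} for Jacobians and \cite{OV} for potentially totally multiplicative reduction.

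There are two difficulties. Firstly, N\'eron's smoothening ends because its defect is an integer. Here infinitely many valuations, with unbounded ramification, have to be treated at once, and there is no such integer. We use Cartier's typical curves instead, and the process ends because a tuple of degrees decreases. The argument borrows from the reduction of additive polynomials to ones with independent leading coefficients (see \cite{DK}), and from Hironaka's division algorithm. Secondly, the outcome is only a formal group, and it has to be algebraized without an ample line bundle or a proper model.

In the first section, we fix the notation and define log N\'eron models. In section 2, we prove Theorem \ref{formal} on kernels of homomorphisms of formal groups. In section 3, we apply it to $A$ and algebraize the result. In section 4, we construct the log N\'eron model and compare it with log abelian varieties.

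\section{Setting-up}
Let $S$, $U$ and $A$ be as above, and let $g$ be the relative dimension of $A$. For an $S$-scheme $T$ we put $T^\circ=T\times_SU$. The \textbf{strata} of $S$ are the connected components of the loci on which $\overline M_S=M_S/\mc O_S^\times$ has constant rank. Algebraic spaces are not assumed to be separated.

Suppose that $S$ is regular and that its boundary has strict normal crossings, with local equations $t_1,\dots,t_d$. We denote by $S_e$ the stack obtained by taking the $e$-th root of every boundary component. It has the smooth charts
\begin{equation}\label{rootchart}
W=\Spec\mc O_S[x_i,u_i^{\pm1}]/(u_ix_i^e-t_i).
\end{equation}
The map $S_e\to S$ is a log \'etale monomorphism and an isomorphism over $U$. Thus $(\fs/S_e)$ is the category of fs log schemes $V$ over $S$ such that the $t_i$ are divisible by $e$ in $\overline M_V$. We give it the classical \'etale topology. A log smooth object $T$ is normal and excellent, and $T^\circ$ is dense in it. Its \textbf{N\'eron functor} is the sheaf
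$$N_T:T'\longmapsto A(T'^\circ)$$
on smooth $T$-schemes. We call $N_T$ \textbf{representable} if it is represented by a smooth algebraic space over $T$.

\begin{defn}
A sheaf $F$ on $(\fs/S_e)$ is \textbf{smooth} if, for every log smooth object $T$, its restriction $F_T$ to strict $T$-schemes is a smooth algebraic space over $T$. A \textbf{log N\'eron model} of $A$ over $S_e$ is a smooth sheaf of abelian groups $\mc A$ with isomorphisms $\mc A(T)\cong A(T^\circ)$, functorial in the log smooth object $T$.
\end{defn}

\begin{lem}\label{kan}
Restriction to log smooth objects is fully faithful on smooth sheaves. A log N\'eron model exists if and only if every $N_T$ is representable.
\end{lem}
\begin{proof}
For a presheaf $F$ on log smooth objects, let $F^+$ be its sheafified left Kan extension to $(\fs/S_e)$. We claim that $(F^+)_T$ is the sheafified left Kan extension of the restriction of $F$ to smooth $T$-schemes. Both sides commute with colimits, so we may assume that $F$ is represented by some $T_1$. Then $(F^+)_T=T\times_{\mc Log_S}\mc Log_{T_1}$ is a smooth algebraic space by \cite{Ol}. A smooth algebraic space is the sheafified Kan extension of its restriction to smooth schemes, whence the claim.

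By choosing a chart, one sees that every object has \'etale locally a strict morphism to a log smooth one. So the claim shows that a smooth sheaf is recovered from its restriction by $F\mapsto F^+$. It also shows that $(T\mapsto A(T^\circ))^+$ is a log N\'eron model if all $N_T$ are representable. The converse is clear.
\end{proof}

Let $R$ be a discrete valuation ring with uniformiser $\pi$, and let $A$ be given over its fraction field. We write $\fn(R)$ for the Lie algebra of the N\'eron model $N$. The formation of $N$ commutes with extensions of \textbf{index one}, i.e. those with ramification index $1$ and separable residue extension \cite[7.2]{BLR}. If $R$ is excellent, then $R[[X]]$ is a filtered colimit of smooth $R$-algebras \cite{Po}, so
\begin{equation}\label{series}
N(R[[X]])=A(R[[X]][1/\pi]).
\end{equation}

We call an extension $R\subset R_1$ of discrete valuation rings \textbf{log separable} if $\Frac(\gr R_1)$ is separable over $\Frac(\gr R)$. This property is transitive, and extensions of index one have it. Let $m$ be the ramification index, and let $R\{m\}$ be the localisation of $R[x,u^{\pm1}]/(ux^m-\pi)$ at $(x)$. It embeds in the Gauss extension $R_1(y)$ by $x\mapsto y\pi_1$, where $\pi_1$ is a uniformiser of $R_1$. On residue fields this embedding is $\Frac(\gr R)\subset\Frac(\gr R_1)$. Hence $R_1$ is log separable if and only if $R_1(y)$ has index one over $R\{m\}$. As $R_1(y)$ has index one over $R_1$, we obtain the following.

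\begin{lem}\label{compare}
Let $\xi_1,\dots,\xi_g$ be a basis of $\Lie A$ over $\Frac R$, and let $\gamma_1,\dots,\gamma_g\in\Q$. Normalise valuations by $v(\pi)=1$. If
\begin{equation}\label{lattice}
\fn(R_1)=\Bigl\{\sum\alpha_j\xi_j\ \Big|\ v(\alpha_j)\geq\gamma_j\text{ for all }j\Bigr\}
\end{equation}
holds for one log separable extension $R_1$ of ramification index $m$, then it holds for all of them. \qed
\end{lem}

Let $T$ be log smooth over $S$, and $\eta$ a generic point of $T\setminus T^\circ$. The orders of the $t_i$ at $\eta$ determine a divisor on a log blow-up of $S$. Near $\eta$, the scheme $T$ factors through this blow-up and is flat over it. So $\mc O_{T,\eta}$ dominates the local ring $R$ of the divisor, a \textbf{monomial} valuation ring of $S$. This extension is log separable, because the map $(x,u)=(y\pi_1,\pi/x^m)$ from $T\times\Gm$ to the chart defining $R\{m\}$ is strict and log smooth, hence smooth.

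\section{Smooth formal models of kernels}
Let $O$ be a complete regular local ring with regular parameters $t_1,\dots,t_d$, where $d\geq1$, and put $t=t_1\cdots t_d$. Let $k$ be the residue field and $p$ its characteristic exponent. Let $M=\Z^d$ be the group of exponents of Laurent monomials, and $k(M)=\Frac k[M]$. We write $\leq$ for the coordinatewise order on $M_\Q$, and we fix a total group order $\preceq$ extending it.

Let $t'_1,\dots,t'_d$ be a basis of the Laurent monomials, positive for $\preceq$, such that the $t_i$ are monomials in the $t'_j$. The completion of $O[t'_1,\dots,t'_d]$ at $(t'_1,\dots,t'_d)$ is regular with residue field $k$, and we call it a \textbf{refinement} of $O$. By toric resolution, finitely many inequalities for $\preceq$ become inequalities for $\leq$ after a refinement. We often refine without changing the notation.

Choose representatives $[a]\in O$ for $a\in k$, with $[0]=0$. Every element of $O[1/t]$ has a unique expansion $\sum[a_m]t^m$, and refinement does not change it. We call the terms $a_mt^m\in k[M]$ its \textbf{digits}. Adding an element of $t^mO$ changes only digits with exponent $\geq m$. By Dickson's lemma, the set of exponents which occur has finitely many minimal elements.

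Let $O_e$ be the completion of $O[x_i,u_i^{\pm1}]/(u_ix_i^e-t_i)$ at the prime $(x_1,\dots,x_d)$. It is regular with residue field $k(u_1,\dots,u_d)$. We put $x^{[\gamma]}=x^{e\gamma}$ for $\gamma\in\frac1eM$. Let $O'$ be a refinement, let $e\geq1$, and let $h:M\to\Z$ be a surjection which is non-negative on the parameters of $O'$. The monomial valuation $v(x^{[\gamma]})=h(\gamma)$ of $O'_e$ defines an excellent discrete valuation ring, which we call a \textbf{test ring}. It is log separable, of ramification index $e$, over the monomial valuation ring $R_h$ of $O'$.

Give variables $X_l$ weights $\omega_l\in M_\Q$. A map given by power series over $O[1/t]$ in weighted variables is \textbf{integral} if, for $e$ sufficiently divisible, it has coefficients in $O_e$ when written in the variables $X'_l=X_l/x^{[\omega_l]}$ on source and target. A \textbf{weighted formal group} is an integral commutative formal group law. A \textbf{curve of radius} $\gamma$ in it is an integral map, without constant term, in one variable $s$ of weight $\gamma$. Over a test ring with fraction field $K'$, a point $y=(y_l)$ with $y_l\in sK'[[s]]$ has \textbf{level} $\geq\mu$ if all coefficients of $y_l$ have valuation $\geq\mu+h(\omega_l)$. It is \textbf{integral} if it has level $\geq0$.

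The main result of this section is the following theorem.

\begin{thm}\label{formal}
Let $f:P\to Q$ be an integral homomorphism of weighted formal groups. After a refinement, there are finitely many curves $\varphi_j$ in $P$, of radii $\gamma_j\in M_\Q$, such that $f(\varphi_j)=0$ and the sum $\psi(X)=\sum_j\varphi_j(X_j)$, taken in $P$, has the following properties.
\begin{enumerate}
\item[(a)] For $e$ sufficiently divisible, the components of $\psi$ generate the ideal $(X')$ of $O_e[[X']][1/t]$. Here $X_j$ has weight $\gamma_j$.
\item[(b)] Over any test ring, every integral point $y$ with $f(y)=0$ is of the form $\psi(y')$ with $y'$ integral.
\end{enumerate}
\end{thm}

We first recall Cartier's typical curves, see \cite[Chap. IV]{La}. The letter $q$ runs through the powers of $p$, so $q=1$ if $p=1$. There is a functorial projector from curves onto typical curves. Typical curves are stable under sums, homomorphisms and substitutions $s\mapsto as^q$. The projection of the linear curve $\xi s$ is $E(\xi s)$, where $E$ is integral and tangent to the identity. Every typical curve is uniquely a sum, in the formal group,
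$$z=\sum_qE(z^{(q)}s^q).$$
The vector $(z-z')^{(q)}-z^{(q)}+z'^{(q)}$ is given by integral polynomials in the coordinates of degree $<q$, and these polynomials vanish for $z'=0$.

Let $z$ be typical of radius $\gamma$. Its \textbf{digit at the position} $(q,\ell)$, where $\ell\in M_\Q$, is the vector over $k[M]$ whose $l$-th entry is the digit of $z^{(q)}_l$ with exponent $\ell-q\gamma+\omega_l$. The entry is $0$ if this exponent is not in $M$. Give positions the product order. The description of $z-z'$ implies:
\begin{enumerate}
\item[$(*)$] If $z'$ has radius $\gamma$ and its non-zero digits lie in an upper set $J$ of positions, then $z-z'$ and $z$ have the same digits outside $J$. At a minimal element of $J$, the digit of $z-z'$ is the difference of the two digits.
\end{enumerate}
We say that $z$ has \textbf{level} $\geq r$ if all its non-zero digits have $\ell\geq r$. If moreover some digit $c$ at a position $(q,r)$ is non-zero, then $z$ has \textbf{exact level} $r$, and the pair $(c,q)$ with $q$ minimal is its \textbf{leading term}. Pairs $(c_i,q_i)$ are \textbf{independent} if $\sum c_ia_i^{q_i}=0$ has no non-zero solution in $k(M)$.

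\begin{defn}
Let $n=\dim P$, and let $r\geq0$ be in $M_\Q$. An \textbf{$r$-frame} is a family of typical curves $\varphi_1,\dots,\varphi_n$ in $P$, with radii $\gamma_j$, such that:
\begin{enumerate}
\item[(1)] $\psi=\sum\varphi_j(X_j)$ satisfies (a) of Theorem \ref{formal};
\item[(2)] every $z_j:=f(\varphi_j)$ has level $\geq r$;
\item[(3)] over any test ring, if $y$ is integral and $f(y)$ has level $\geq h(r)$, then $\psi^{-1}(y)$ is integral.
\end{enumerate}
Here $\psi$ is formally invertible over $O[1/t]$ by (1). A \textbf{pivot set} is a set $I$ of indices such that the $z_i$, $i\in I$, have exact level $r$ and independent leading terms $(c_i,q_i)$. We put $q_i=\infty$ for $i\notin I$, and number the curves so that $q_1\leq\dots\leq q_n$. The tuple $(q_1,\dots,q_n)$ is the \textbf{type}.
\end{defn}

The projections of the coordinate axes form a $0$-frame. Frames and pivot sets are preserved by refinement.

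The group law of $P$ is integral in the coordinates $X$ of a frame. Indeed, by (2) and (3) it takes integral points to integral points. Apply this to linear curves over the local rings of $O_e$ at the primes $(x_i)$, whose residue fields are infinite. Consequently we may subtract from one $\varphi_i$ any convergent sum of curves $\varphi_j(as^q)$, where $j\neq i$ and $X_j=as^q$ is integral for the weight $\gamma_i$ of $s$. This composes $\psi$ with an integral automorphism, so the result is again an $r$-frame. We call this an \textbf{elementary change} of $\varphi_i$.

Fix an $r$-frame and a pivot set. For $\lambda\geq0$ in $M_\Q$, we call $z_i$ \textbf{$\lambda$-stable} if its non-zero digits satisfy
$$\ell-r\geq(1-q/q_i)\lambda.$$
Equivalently, $z_i$ has level $\geq r+\lambda$ for the radius $\gamma_i+\lambda/q_i$. We call $z_i$ $\infty$-stable if $z_i^{(q)}=0$ for all $q<q_i$.

\begin{lem}\label{shrink}
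If all $z_i$ are $\lambda$-stable, with $\lambda$ finite, then the $\varphi_i$ with radii $\gamma_i+\lambda/q_i$ form an $(r+\lambda)$-frame.
\end{lem}
\begin{proof}
Only (3) needs a proof. Let $y$ be integral, with $f(y)$ of level $\geq h(r+\lambda)$. Then $y=\psi(y')$ with $v(y'_i)\geq h(\gamma_i)$, where $v$ is the Gauss valuation. For $i\in I$ put $\mu_i=q_i(v(y'_i)-h(\gamma_i))$. Suppose that $\mu=\min\mu_i$ is less than $h(\lambda)$.

The point $f(y)$ is the sum in $Q$ of the points $E(z_i^{(q)}(y'_i)^q)$. For $i\notin I$ these have level $\geq h(r+\lambda)$. For $i\in I$ and $\theta=q/q_i$, they have level at least
$$h(r)+\max(0,1-\theta)h(\lambda)+\theta\mu_i .$$
So modulo terms of level $>h(r)+\mu$, only those with $\mu_i=\mu$ and $q\geq q_i$ remain. For such $i$, let $\alpha_is^{o_i}$ be the first term of $y'_i$ which attains $v(y'_i)$, and put $o=\min q_io_i$. At level $h(r)+\mu$, the non-linear terms of $E$ and of the group law have order $>o$ in $s$. Hence the coefficient of $s^o$ at this level is
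$$\sum z_i^{(q_i)}\alpha_i^{q_i},$$
summed over those $i$ with $\mu_i=\mu$ and $q_io_i=o$. Each summand has level exactly $h(r)+\mu$, whereas the sum has higher level.

Refine $h$ to a total order for which the parameters are positive, and take initial terms in $k(u)[x^{\pm1}]$. The initial term of $z_i^{(q_i)}$ is $c_i$. Now put all $x_j$ equal to $1$, so that $t_j$ becomes $u_j$. We get a non-zero solution of $\sum c_ia_i^{q_i}=0$ in $k(u)\cong k(M)$, a contradiction.
\end{proof}

A digit $c$ in degree $q$ is \textbf{reducible} if $c=\sum_{q_j\leq q}c_ja_j^{q_j}$ with $a_j\in k(M)$. Clearing denominators and taking a homogeneous component, we can then arrange that each $a_j$ is a scalar multiple of a monomial. If $c$ is irreducible, then $(c,q)$ and the $(c_j,q_j)$ with $q_j\leq q$ are independent: divide a relation $ca^q+\sum c_ja_j^{q_j}=0$ by $a^q$.

\begin{lem}\label{division}
Fix $i$ and $\Lambda$, possibly $\Lambda=\infty$. Suppose that $z_j$ is $\Lambda$-stable for all $j<i$. After an elementary change of $\varphi_i$ which preserves the leading terms of the pivots, and a refinement, there is a $\lambda$ with $0\leq\lambda\leq\Lambda$ such that $z_i$ is $\lambda$-stable and one of the following holds:
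\begin{enumerate}
\item[(i)] $\lambda=\Lambda$;
\item[(ii)] for the radius $\gamma_i+\lambda/q_i$, the curve $z_i$ has exact level $r+\lambda$, and its leading term $(c,q)$ is irreducible with $q<q_i$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $c=\sum c_ja_j^{q_j}\neq0$ be a reducible digit of $z_i$ at a position $(q,\ell)$ with $q<q_i$. Only indices $j<i$ occur. Lift the $a_j$ to $O[1/t]$ and subtract the curves $\varphi_j(a_js^{q/q_j})$ from $\varphi_i$. This is allowed, since $a_js^{q/q_j}$ has weight $\gamma_j+(\ell-r)/q_j$. A digit of $z_j$ at $(\theta q_j,\ell')$ contributes to $z_j(a_js^{q/q_j})$ only at positions which are at least
\begin{equation}\label{position}
(\theta q,\ \ell'+\theta(\ell-r)).
\end{equation}
For $\theta\geq1$ this position is $\geq(q,\ell)$. If $i\in I$, then $\ell\neq r$, so no digit of level $r$ changes.

Suppose first that $\Lambda=\infty$ or $p=1$. Then $\theta<1$ does not occur. By $(*)$, the operation removes the digit $c$ and changes only greater positions. Run through the positions with $q<q_i$, by increasing $q$, and for fixed $q$ by increasing coordinate sum of $\ell$, removing every reducible digit. The corrections converge adically in $O$ for fixed $q$, and $s$-adically as $q$ grows. At the end all non-zero digits with $q<q_i$ are irreducible.

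Suppose now that $\Lambda$ is finite and $p>1$. Put
$$\delta(q,\ell)=\ell-r-(1-q/q_i)\Lambda ,$$
and for $\rho\geq0$ let $J_\rho$ be the upper set of positions with $\delta\geq-\rho$. All non-zero digits lie in $J_\Lambda$, and those with $q\geq q_i$ lie in $J_0$. Assume that all non-zero digits outside $J_\rho$ are irreducible, and let $(q,\ell)\in J_\rho\setminus J_{\rho/p}$. For $\theta<1$, the value of $\delta$ at \eqref{position} is
$$\bigl(\ell'-r-(1-\theta)\Lambda\bigr)+\theta\,\delta(q,\ell)\ \geq\ -\rho/p,$$
because $z_j$ is $\Lambda$-stable. So the operation removes $c$, and changes only greater positions and positions in $J_{\rho/p}$. Running through $J_\rho\setminus J_{\rho/p}$ as before, we make all non-zero digits outside $J_{\rho/p}$ irreducible. The values of $\delta$ at the possible positions lie in a fixed lattice of $M_\Q$. Hence, after finitely many passes with $\rho=\Lambda,\Lambda/p,\dots$, all non-zero digits outside $J_0$ are irreducible.

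In both cases, let $\lambda$ be the minimum, for $\preceq$, of $\Lambda$ and of the elements $(\ell-r)/(1-q/q_i)$ attached to the non-zero digits with $q<q_i$. By Dickson's lemma it exists, and it becomes a minimum for $\leq$ after a refinement. If $\lambda\neq\Lambda$, the digits which attain it are irreducible; in the second case this is because they have $\delta\prec0$. The one of least degree is the leading term in (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{formal}]
Types are well ordered lexicographically. Choose a refinement, an $r$, an $r$-frame and a pivot set $I$ of minimal type. Put $\lambda_0=\infty$. For $i=1,\dots,n$ apply Lemma \ref{division} with $\Lambda=\lambda_{i-1}$, and call the result $\lambda_i$. All $z_i$ are then $\lambda$-stable for $\lambda=\lambda_n$.

Suppose that $\lambda$ is finite. Lemma \ref{shrink} gives an $(r+\lambda)$-frame. Let $i$ be the first index with $\lambda_i=\lambda$. In the new frame $z_i$ has an irreducible leading term $(c,q)$ with $q<q_i$. The pivots $j<i$ keep their leading terms, since $\lambda\prec\lambda_j$. So $\{j\mid q_j\leq q\}\cup\{i\}$ is a pivot set. Its type is smaller, a contradiction.

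Hence $\lambda=\infty$. Then $z_j=0$ for $j\notin I$, and Lemma \ref{shrink} applies to every finite $\lambda\geq0$. If $y$ is integral and $f(y)=0$, it follows that the coordinates of $\psi^{-1}(y)$ with index in $I$ vanish. The curves $\varphi_j$ with $j\notin I$ have the required properties.
\end{proof}

\section{The N\'eron functor near the generic point of a stratum}
We keep the notation of section 2. The union $V$ of all refinements of $O$ is a henselian valuation ring. Its valuation $v$ has value group $(M,\preceq)$, and its fraction field $F$ is the union of the rings $O'[1/t]$, for the refinements $O'$.

\begin{lem}\label{basis}
Every finite separable extension $L$ of $F$ has a basis $(\beta_a)$ such that $v(\sum\alpha_a\beta_a)=\min_a v(\alpha_a\beta_a)$ for all $\alpha_a\in F$.
\end{lem}
\begin{proof}
Let $D=[L:F]$. The graded module $\gr L$ is free over $\gr F=k[M]$, of some rank $D'\leq D$, and we must show that $D'=D$. After a refinement, $L$ comes from an extension of degree $D$ of $\Frac O$. Let $C$ be the normalisation of $O$ in this extension. For $0\neq y\in C$ we have $v(y)=v(\mathrm{Norm}\,y)/D$, which is $\geq0$ coordinatewise. The part of $\gr L$ in degrees $\geq0$ is finite over $k[t_1,\dots,t_d]$. So $\gr C$ is finite too, of rank at most $D'$.

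Let $\fm$ be the maximal ideal of $O$. Since $C$ is linearly compact, every non-zero class in $C/\fm^nC$ has a representative of maximal valuation. Therefore
$$\mathrm{length}_O(C/\fm^nC)=\dim_k\gr C/\gr(\fm^nC)\leq\dim_k\gr C/(t_1,\dots,t_d)^n\gr C .$$
Comparing the coefficients of $n^d/d!$ gives $D\leq D'$.
\end{proof}

\begin{prop}\label{formalchart}
Let $A$ be an abelian scheme over $O[1/t]$. After a refinement there are a basis $\xi_1,\dots,\xi_g$ of $\Lie A$ and elements $\gamma_j\in M_\Q$ with the following properties.
\begin{enumerate}
\item[(a)] For every monomial valuation ring $R_h$ and every log separable extension $R_1$ of it, \eqref{lattice} holds with the numbers $h(\gamma_j)$.
\item[(b)] For some $e$ there is a point $\hat a\in A(O_e[[X'_1,\dots,X'_g]][1/t])$ whose zero scheme is $X'=0$, and whose tangent map sends $\partial/\partial X'_j$ to $x^{[\gamma_j]}\xi_j$.
\end{enumerate}
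\end{prop}
\begin{proof}
By Zarhin's trick, $(A\times A^*)^4$ is principally polarised over $F$. Let $L/F$ be a finite Galois extension, with group $\Gamma$, over which it has a level structure of level $\geq3$ prime to $p$. The toroidal compactification of the moduli space is a proper algebraic space carrying a semi-abelian scheme \cite[IV.6]{FC}. Over a normal base, homomorphisms of semi-abelian schemes extend from the generic fibre \cite[I.2.7]{FC}. So the direct factor $A_L$ extends to a semi-abelian scheme $\mc G$ over the valuation ring of $L$, with an action of $\Gamma$.

Take a basis as in Lemma \ref{basis}, and put $w_a=v(\beta_a)$. After a refinement, the multiplication of $L$ and the action of $\Gamma$ are integral for the weights $-w_a$ on the coordinates. Then $C=\bigoplus t^{\lceil-w_a\rceil}O\beta_a$ is a ring, and the valuation ring of $L$ is the union of these rings over all refinements. So we may assume that $\mc G$ and its $\Gamma$-action are defined over $C$, that $C[1/t]$ is a Galois cover of $O[1/t]$, and that $\mc G$ agrees with $A$ over $C[1/t]$.

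Write the coordinates of the formal group of $\mc G$ as $\sum_aY_{la}\beta_a$, and give $Y_{la}$ the weight $-w_a$. This Weil restriction is a weighted formal group $P$ with an integral action of $\Gamma$. Apply Theorem \ref{formal} to
$$f=(\sigma-1)_{\sigma}:P\longrightarrow\prod_{\sigma\in\Gamma}P .$$
Then $\psi$ is a $\Gamma$-invariant point of $\mc G$ over $\bigl(\bigoplus x^{[-w_a]}O_e\beta_a\bigr)[[X']]$. After inverting $t$, it descends to a point $\hat a$ of $A$. By Theorem \ref{formal} (a), the zero scheme of $\hat a$ is $X'=0$, and the tangent vectors $\xi_j$ of the $\varphi_j$ form a basis of a direct summand of $\Lie A$.

Let $R'$ be a test ring, with fraction field $K'$. We claim that
$$\sum\alpha_a\beta_a\longmapsto\min_a\bigl(v(\alpha_a)+h(w_a)\bigr)$$
is a valuation on $K'\otimes_OC$. If we refine $h$ to a total order for which the parameters are positive, the associated graded ring becomes $k(u)[x^{\pm1}]\otimes_{k[M]}\gr L$. This is a localisation of $(\gr L)[x^{\pm1}]$, hence a domain, and the claim follows. Let $R''$ be the valuation ring. It is finite over $R'$ and contains $C$, so $\mc G_{R''}$ is the identity component of the N\'eron model over $R''$.

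Every vector of $\fn(R')$ is tangent to a formal curve in the N\'eron model over $R'$. This curve maps to $\mc G_{R''}$, so it is an integral point of $P$ killed by $f$. Theorem \ref{formal} (b) gives the inclusion $\subset$ in \eqref{lattice}. In particular the $\xi_j$ form a basis of $\Lie A$, which proves (b). Conversely, let $v(\alpha)\geq h(\gamma_j)$. Then $\varphi_j(\alpha s)$ is an invariant point of $\mc G(R''[[s]])$, and \eqref{series} shows that $\alpha\xi_j\in\fn(R')$. Thus (a) holds for test rings, and in general by Lemma \ref{compare}.
\end{proof}

Now we turn to algebraization. Let $T$ be a normal excellent scheme, $T^\circ=T[1/t]$ a dense open set, and $A$ an abelian scheme over $T^\circ$.

\begin{defn}
A \textbf{N\'eron chart} consists of a separated \'etale scheme $Z$ of finite type over $\mathbb A^g_T$, a section $\sigma:T\to Z$ over the origin, and $a\in A(Z^\circ)$, such that:
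\begin{enumerate}
\item[(1)] $\sigma^*a=0$, and the tangent map of $a$ along $\sigma$ identifies $\mc O_{T,\eta}^g$ with $\fn(\mc O_{T,\eta})$ for every point $\eta$ of codimension one;
\item[(2)] the zero scheme of $a$ is $\sigma(T^\circ)$.
\end{enumerate}
\end{defn}

Both conditions are preserved by smooth base change.

\begin{prop}\label{represent}
If there is a N\'eron chart, then $N_T$ is representable, $Z\to N_T$ is \'etale along $\sigma$, and the zero section of $N_T$ is a quasi-compact immersion.
\end{prop}
\begin{proof}
\emph{Step 1.} Let $T'$ be smooth over $T$ with a section $\sigma'$, and let $b\in N_T(T')$ vanish on $\sigma'$. We claim that, \'etale locally near $\sigma'(T)$, we have $b=a\circ z$ for some $z:T'\to Z$ with $z\sigma'=\sigma$. This uses only (1).

Over the generic point of $T$ there is a unique formal solution $z$ along $\sigma'$. By (1) and the N\'eron mapping property, its coefficients are regular in codimension one, hence regular on $T$. Its components are algebraic over the function field of $T'$, since $a$ is \'etale at the generic point of $\sigma(T)$. The henselisation of a normal excellent local ring is algebraically closed in the completion, whence the claim.

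The differential of $a$ defines a map from the relative tangent bundle of $Z$ to $\mc O_Z^g$, first in codimension one by (1), and then everywhere. It is invertible along $\sigma$, and we shrink $Z$ to make it invertible. Then $a:Z^\circ\to A$ is \'etale. Moreover, for any section $z$ of $Z$ over a smooth $T$-scheme, $a-z^*a$ satisfies (1) along $z$.

\emph{Step 2.} For any $b\in N_T(T')$, we show that $Z\times_{N_T}T'$ is represented by an \'etale $T'$-scheme. Let $Y$ be the normalisation of the closure of $Z^\circ\times_AT'^\circ$ in $Z\times_TT'$, and let $Y_0\subset Y$ be the locus which is \'etale over $T'$. Let $T''$ be smooth over $T$, and let $T''\to Z\times_TT'$ be a morphism on which $a$ and $b$ agree. We must lift it to $Y_0$. A lift is unique, since $T''^\circ$ is dense.

Suppose first that $T''\to T'$ is smooth. Then $T''$ maps to $Y$ by normality. A strict henselisation of $T'$ is algebraically closed in any strict henselisation of $T''$ over it. Hence through every point of the image there is an \'etale local section of $Y\to T'$. Such a section is an irreducible component of a normal scheme, so it is open, and the point lies in $Y_0$. In general, Step 1 over the base $T''$ lifts $b$ to $Z$ \'etale locally near the graph of $T''\to T'$ in $T'\times_TT''$. This product is smooth over $T'$. Apply the first case and restrict to the graph.

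\emph{Step 3.} Let $\mc Z$ be the disjoint union of the schemes $Z\times_TT_\alpha$, mapping to $N_T$ by $a+b_\alpha$, for all affine \'etale $T_\alpha\to T$ and all $b_\alpha\in N_T(T_\alpha)$. We show that $\mc Z\to N_T$ is surjective, using Weil's device of taking differences. Let $b\in N_T(T')$ and $t'\in T'$. By Step 1, $\mathrm{pr}_1^*b-\mathrm{pr}_2^*b$ lifts to $Z$ \'etale locally on a neighbourhood of the diagonal of $T'\times_TT'$. Separable points are dense in the fibres of $T'\to T$. So there is an \'etale local section $\sigma'$ such that $(\mathrm{id},\sigma')$ sends a point over $t'$ into this neighbourhood. Then $b-\sigma'^*b$ lifts to $Z$ near that point.

Thus $N_T$ is the quotient of $\mc Z$ by the \'etale groupoid $\mc Z\times_{N_T}\mc Z$. It remains to see that geometric points have trivial stabilisers. An element of the stabiliser of $z$ gives a $T$-automorphism $\tau$ of the strict henselisation of $Z$ at $z$, fixing $z$, with $a\tau=a$. By Step 1 there is a map $\delta$ to $Z$, defined near $(z,z)$ and equal to $\sigma$ on the diagonal, with $a\delta=\mathrm{pr}_1^*a-\mathrm{pr}_2^*a$. By our choice of $Z$, the map $(\delta,\mathrm{pr}_2)$ is \'etale at $(z,z)$. Condition (2) gives $\delta\circ(\tau,\mathrm{id})=\sigma=\delta\circ(\mathrm{id},\mathrm{id})$, so $\tau=\mathrm{id}$. Hence the groupoid is an equivalence relation, and $N_T$ is representable.

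The zero section is quasi-compact by Step 2. It is an immersion because its inverse image in $Z$ is $\sigma(T)$.
\end{proof}

Suppose now that $S$ is regular with strict normal crossings boundary. Let $s$ be the generic point of a boundary stratum. Put $O=\hat{\mc O}_{S,s}$, with the equations of the boundary as parameters, and choose an order $\preceq$. A refinement is the completed local ring of a point $s'$ on the chart $S_1=\Spec\mc O_S[t'_1,\dots,t'_d]$ of a log blow-up of a ne\-igh\-bourhood of $s$. We write $N_T^0$ for the open subgroup formed by the identity components of the fibres.

\begin{prop}\label{local}
There are a refinement, an integer $e$ and an open neighbourhood $\Omega$ of $s'$ in $S_1$, such that $N_T$ is representable for all log smooth $T$ over $\Omega_e$. Moreover the $N_T^0$ are separated, and are the pullbacks of one group over $\Omega_e$.
\end{prop}
\begin{proof}
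Take the refinement and the $e$ of Proposition \ref{formalchart}. Let $W$ be the chart \eqref{rootchart} for $S_1$, and let $w$ be the generic point of the locus $x=0$ over $s'$. The local ring $(B,\fm)$ of $W$ at $w$ has completion $O_e$. Let $H$ be the henselisation of $B[X']$ at $(\fm,X')$.

By \cite{Po}, $\hat a$ comes from $A(C[1/t])$ for a smooth $H$-algebra $C$ with a map to $\hat H=O_e[[X']]$. For every $n$, Hensel's lemma gives a map $C\to H$ congruent to it modulo $(\fm,X')^n$. We obtain $a\in A(H[1/t])$, and we subtract its value at $X'=0$. The pullbacks to $C[1/t]$ of finitely many invariant forms have bounded poles. So the tangent maps of $a$ and $\hat a$ differ by an element of $t^{-c}\fm^{n-1}$ times a fixed lattice, with $c$ independent of $n$.

By \eqref{series} and Proposition \ref{formalchart}, the formal map $\hat a^{-1}\circ a$ has coefficients which are regular in codimension one on $O_e$. So they lie in $O_e$. For large $n$ its linear part is the identity modulo $\fm$, and it is then an automorphism of $O_e[[X']]$. Thus $a$ has zero scheme $X'=0$, and its tangent map has the same image over $O_e$ as that of $\hat a$. Spread it out to a triple $(Z,\sigma,a)$ satisfying (2) over an \'etale neighbourhood $W'$ of $w$. We may assume that every stratum of $W'$ has $w$ in its closure.

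This triple is a N\'eron chart over every log smooth $W'$-scheme $T$. Indeed, on $T^\circ$ condition (1) follows from (2). A generic point $\eta$ of $T\setminus T^\circ$ lies over the generic point of a stratum, so it lifts to a point $\hat\eta$ of codimension one of $T\times_{W'}\Spec O_e$. The local ring at $\hat\eta$ has index one over $\mc O_{T,\eta}$, by excellence. It is log separable over a monomial valuation ring of $O_e$, hence over one of $O$. So (1) follows from Proposition \ref{formalchart} (a). By Proposition \ref{represent}, $N_T$ is representable, and $N_{W'}^0\times_{W'}T\to N_T$ is \'etale.

To achieve separatedness we refine once more. The local rings of the log blow-ups of $W'$, at the points over $w$ determined by $\preceq$, have as their union a valuation ring $V'$. The group $N^0_{W'}$ is of finite presentation, since it is quasi-separated with connected fibres. In its pullback to $V'$, the closure of the generic zero is a flat subgroup of finite type, hence of finite presentation. Its zero section is open, so it is \'etale. The quotient by this subgroup is smooth and separated, with connected fibres. It descends to a group $G$ over an open set $W''$ of one of the blow-ups. We may assume that the map from the pullback of $N^0_{W'}$ to $G$ is \'etale, and is an isomorphism over $W''^\circ$.

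For $T$ log smooth over $W''$, the natural map $G_T\to N_T$ is then \'etale. Its kernel is \'etale, separated and generically trivial, so $G_T=N_T^0$. Finally, $W''$ is smooth over the $e$-th root stack of the new refinement, and its image is of the form $\Omega_e$. The assertions follow by smooth descent of algebraic spaces.
\end{proof}

\section{Construction of logarithmic N\'eron models}
\subsection{}
We return to an arbitrary noetherian excellent log regular scheme $S$.

\begin{thm}\label{main}
Let $A$ be an abelian scheme over $U$. There are a sequence of log blow-ups $S'\to S$, where $S'$ is regular with strict normal crossings boundary, an integer $e\geq1$, and an open set $\Omega\subset S'$ containing $U$ and the generic point of every stratum, such that $A$ has a log N\'eron model $\mc A$ over $\Omega_e$. Moreover:
\begin{enumerate}
\item[(a)] $\mc A$ is unique up to unique isomorphism, and its pullback to $(\fs/U)$ is $A$.
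\item[(b)] There is an exact sequence $0\to G\to\mc A\to\Phi\to0$. Here $G$ is a smooth separated group algebraic space over $\Omega_e$ with connected fibres, and $\Phi_T$ is an \'etale algebraic space for every log smooth $T$.
\item[(c)] If $A'$ has a log N\'eron model $\mc A'$ over $\Omega_e$, then $\Hom(\mc A,\mc A')=\Hom(A,A')$.
\end{enumerate}
If $\dim S=1$, then $\Omega=S'=S$.
\end{thm}
\begin{proof}
By \cite{Ni} we may assume that $S$ is regular with strict normal crossings boundary. Let $s$ be the generic point of a boundary stratum. The total orders on $M_\Q$ extending $\leq$ form a compact space. The orders for which a given basis is positive form an open subset. So finitely many of the refinements given by Proposition \ref{local} cover this space. Every non-negative linear form on $M$ can be refined to such an order. Hence the cones of these refinements cover the cone $\mathbb R_{\geq0}^d$ of $s$.

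Do this for all boundary strata. Each wall of one of the resulting cones is given by the equality of two monomials. Blow up the ideals generated by these pairs of boundary divisors, and resolve, obtaining $S'$. Every cone of $S'$ then lies in one of the chosen cones.

Consider the generic point of a stratum of $S'$ lying over $s$. A neighbourhood of it maps by a log \'etale morphism to one of the charts $S_1$ chosen for $s$. Its image is the generic point of a torus orbit in the fibre over $s$, and so it specialises to the fixed point $s'$. In particular the image lies in the open set of Proposition \ref{local}. Let $\Omega$ be the union of $U$ and the inverse images of these open sets, and let $e$ be a common multiple of the corresponding integers. Then $N_T$ is representable for all log smooth $T$ over $\Omega_e$, and Lemma \ref{kan} gives $\mc A$.

Uniqueness also follows from Lemma \ref{kan}. For $T$ over $U$ we have $N_T=A\times_UT$, whence (a). Part (c) follows from Lemma \ref{kan} and the equality $\mc A(T)=A(T^\circ)$. By Proposition \ref{local} the $N_T^0$ descend to a group $G$ over $\Omega_e$. Since $G_T$ is open in $N_T$, we get (b). The last assertion holds because in dimension one the boundary strata are points and log blow-ups are trivial.
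\end{proof}

Let $R$ be a discrete valuation ring, and put $R(m)=R[\pi^{1/m}]$ for $m$ invertible in $R$. Edixhoven's \textbf{jumps} \cite{Ed,HN} are the limits, as $m\to\infty$, of the valuations of the elementary divisors of $\fn(R)\otimes R(m)\subset\fn(R(m))$, where $v(\pi)=1$. Since $R(m)$ is log separable over $R$, Proposition \ref{formalchart} (a) and the subdivision just constructed give the following.

\begin{cor}\label{jumps}
On each cone of $S'$ there are rational linear forms $\gamma_1,\dots,\gamma_g$ such that, for every primitive integral point $h$ of the cone, the jumps of $A$ at the valuation $h$ are $\lceil\gamma_j(h)\rceil-\gamma_j(h)$. In particular, the jumps at all monomial divisorial valuations of $S$ have a common denominator. \qed
\end{cor}

Neither the open set nor the blow-up can be omitted from Theorem \ref{main}. We show this with Moret-Bailly's family \cite{MB}.

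\begin{ex}\label{example}
Let $E$ be a supersingular elliptic curve over an algebraically closed field $k$ of characteristic $p$. Let $S=\Spec k[a,b]$, with boundary $b=0$. Embed $\alpha_p$ in $\alpha_p^2\subset E^2$ over $U$ by the vector $(a,b)$, and put $A=E^2/\alpha_p$. All log blow-ups of $S$ are trivial. We claim that $A$ has no log N\'eron model over $S_e$, for any $e$.

Let $T=\Spec k[a,x,u^{\pm1}]$ with $b=ux^e$, and suppose that $N_T$ is representable. A rational map from a smooth variety to an abelian variety is a morphism. So the Frobenius of $E^2$ factors as $E^2_T\to N_T\to(E^{(p)})^2_T$. On each fibre the first map is a homomorphism with finite kernel between smooth groups of dimension two. Hence it is flat. Its kernel is a nilpotent thickening of $T$, so it is a finite flat subgroup of $\alpha_p^2$ of order $p$. The Lie algebra of this kernel extends $(a:ux^e)$ to a morphism $T\to\mathbb P^1$, which is impossible.

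If we take $ab=0$ as the boundary, then the origin is a stratum and cannot be removed. The same argument shows that a log blow-up is then necessary.
\end{ex}

\subsection{}
In this subsection $S=\Spec R$, where $R$ is a complete discrete valuation ring with fraction field $K$, and $S$ has the canonical log structure.

We recall what we need from \cite{KKN2}, \cite{KKN4} and \cite[\S\S2, 4, 7]{KKN6}. A semi-stable abelian variety $A$ over $K$ extends to a log abelian variety $\mc B$ over $S$, whose diagonal is represented by finite morphisms. After a finite unramified extension there is an exact sequence
$$0\to\mc G\to\mc B\to\mc Hom(X,\Gml/\Gm)^{(Y)}/\bar Y\to0 .$$
Here $\mc G$ is semi-abelian, $X$ and $Y$ are lattices, and the superscript $(Y)$ means bounded on both sides by powers of $\pi$. The sheaf $\mc B$ contains a proper model $\mc P$ of $A$. Modulo each power of $\pi$, it is the free \'etale quotient $\tilde{\mc P}/Y$, where $\tilde{\mc P}$ is a toric bundle over the abelian part $B$ of the Raynaud extension. Each $\chi\in X$ gives a trivialisation, on the generic fibre of $\tilde{\mc P}$, of a line bundle pulled back from $B$. The orders of these trivialisations give the map $\mc P\to\mc B/\mc G$.

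\begin{thm}\label{dvr}
Let $A$ be any abelian variety over $K$, and let $e(A)$ be the least common denominator of its jumps.
\begin{enumerate}
\item[(a)] $A$ has a log N\'eron model over $S_e$ if and only if $e(A)$ divides $e$.
\item[(b)] If $A$ is semi-stable, then $e(A)=1$, and the log N\'eron model is the log abelian variety $\mc B$.
\end{enumerate}
\end{thm}

We need a lemma for the proof. Let $T=\Spec O$ be complete, strictly local and log regular. Let $T_1\to T$ be a toric resolution. Its closed fibre is a connected union of proper toric varieties.

\begin{lem}\label{toric}
\begin{enumerate}
\item[(i)] Let $H$ be a smooth separated $T$-group scheme of finite type. A rational section of $H$ whose graph has proper closure is a section.
\item[(ii)] Let $T_2\to T_1$ be proper and birational, with $T_2$ normal. Every \'etale $Y$-torsor on the closed fibre of $T_2\to T$ is trivial.
\end{enumerate}
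\end{lem}
\begin{proof}
(i) The geometric fibres of the closure contain no rational curves. Over a regular base, a rational section of a proper morphism with this property is a section \cite[Prop. 6.2]{GLL}. So $T_1$ maps onto the closure, and its closed fibre is contracted. The closure is then finite and birational over the normal scheme $T$.

(ii) By purity, a finite \'etale cover of $T_2$ comes from $T_1$. By log purity \cite[7.6]{Il} it is generically a Kummer \'etale cover of $T$. The Kummer \'etale fundamental group of $T$ is generated by the inertia groups of the rays of any maximal cone of $T_1$, and these act trivially. So $T_2$ is simply connected, and by properness so is its closed fibre. Given a $Y$-torsor on this fibre, the stabiliser of a connected component therefore lies in $nY$ for every $n$. Hence that component is a section.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dvr}]
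(a) Take $\xi_j$ and $\gamma_j\in\Q$ as in Proposition \ref{formalchart}. Then $e(A)$ divides $e$ if and only if all $e\gamma_j$ are integers. Suppose that they are. Spread out a neighbourhood of the zero section of the N\'eron model over $R\{e\}$ to an open set of the chart \eqref{rootchart}. By \eqref{lattice}, it is a N\'eron chart after every log smooth base change. We conclude by Proposition \ref{represent}, smooth descent and Lemma \ref{kan}.

Conversely, suppose that the model exists over $S_e$. Consider the toric variety $xy=zw$ over $R$. Its boundary divisors $D_1,\dots,D_4$ can be numbered so that $\sum a_iD_i$ is Cartier if and only if $a_1+a_2=a_3+a_4$. For $n\geq1$, let $\chi$ be the monomial whose orders are $(m_i)=(1,n+1,2,n)$. Adjoin a unit $u$ and impose $u\chi^e=\pi$. This gives a log smooth scheme $T$ over $S_e$. The sheaf $\Lie N_T$ is locally free, hence determined in codimension one. By \eqref{lattice},
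$$\Lie N_T=\bigoplus_j\mc O_T\Bigl(-\sum_i\lceil em_i\gamma_j\rceil D_i\Bigr)\xi_j .$$
Each summand is invertible, so $\lceil(n+1)e\gamma_j\rceil-\lceil ne\gamma_j\rceil$ does not depend on $n$. Its average over $n$ is $e\gamma_j$, which is therefore an integer.

(b) The sheaf $\mc B$ is smooth by the exact sequence. In view of (a), it suffices to show that $\mc B(T)\to A(T_K)$ is bijective for all log smooth $T$. The equaliser of two sections with the same image is finite over $T$, and equal to $T$ over $K$. It has a section by normality. This section is a morphism of log schemes, because $M_T$ is the direct image of the trivial log structure. So the map is injective.

For surjectivity, let $a$ be a point of $A$ over the generic fibre of a strict henselisation of $T$ at a point of the special fibre. Let $O$ be the completion. Choose $T_2\to T_1\to\Spec O$ as in Lemma \ref{toric}, such that $a$ extends to $T_2\to\mc P$. By part (ii) of that lemma, the formal completion $\hat T_2$ along the closed fibre lifts to $\tilde{\mc P}$. The resulting map to $B$ algebraizes by Grothendieck's existence theorem, and by part (i) it comes from $B(O)$.

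The line bundle attached to $\chi\in X$ is therefore trivial on $\hat T_2$. Its generic trivialisation becomes a function $f_\chi$ such that $\pi^nf_\chi^{\pm1}\in H^0(\hat T_2,\mc O)=O$ for some $n$. So $\chi\mapsto f_\chi\bmod O^\times$ is a section of $\mc Hom(X,\Gml/\Gm)^{(Y)}$. Lift its class to a section $b$ of $\mc B$ over the strict henselisation.

Let $R'$ be a discrete valuation ring of $\Frac O$ dominating $O$. It is centred on the closed fibre of $T_2$, so $a$ and $b$ have the same image in $(\mc B/\mc G)(R')$. Thus $a-b\in\mc G(R')$. By the valuative criterion, the graph of $a-b$ has proper closure in $\mc G_O$, and Lemma \ref{toric} (i) gives $a-b\in\mc G(O)$. By faithfully flat descent, $a-b$ is a section of $\mc G$ over the strict henselisation. Hence $a$ comes from $\mc B$ \'etale locally, and by injectivity globally.
\end{proof}

\end{document}
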